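\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.8cm,vmargin=2cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Nman}{\mathcal{N}}
\newcommand{\Bfam}{\mathcal{B}}
\newcommand{\Leb}{\mathcal{L}^2}
\newcommand{\Hcont}{\mathcal{H}^1_\infty}
\newcommand{\Esing}{\mathcal{E}^{\mathrm{sg}}}
\newcommand{\Egeom}{\mathcal{E}^{\mathrm{geom}}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\defeq}{\coloneqq}
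\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Lower bounds through a monotone quantity]{Lower bounds and weak \(L^2\) estimates for maps into a compact manifold through a monotone quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20 (35Q56, 46E30)}
\keywords{Harmonic maps, singular energy, weak \(L^2\) estimate, renormalised energy}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Monteil, Rodiac and Van Schaftingen which bounds from below the Dirichlet energy of a manifold-valued map outside a planar compact set and controls the weak \(L^2\) norm of the derivative by the excess of energy. Both estimates are read from one inequality, proved by showing that an explicit function of a family of disks does not increase when the disks are dilated or merged. The constant \(10+4/\log 2\) is lowered to \(8\). Independently, we recover their formula for the renormalised energy of monotone boundary data by a conformal change of variable.
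\end{abstract}

\maketitle

\section{Introduction}

We fix a smooth compact connected Riemannian manifold \(\Nman\), isometrically embedded in \(\Rset^\nu\), and a bounded Lipschitz domain \(\Omega\subset\Rset^2\). If \(\Nman\) is not simply connected, a map from \(\partial\Omega\) to \(\Nman\) may have no \(\Nman\)-valued extension with finite \emph{Dirichlet energy}. One then removes a compact set \(K\subset\Omega\) and asks how large
\[
 \int_{\Omega\setminus K}\frac{\abs{Du}^2}{2}
\]
must be when \(K\) is small.

For the circle \(\Nman=\Sset^1\), logarithmic lower bounds were proved by Bethuel, Brezis and H\'elein \cite{BBH} outside finitely many disks, and in general by Sandier \cite{Sandier} and Jerrard \cite{Jerrard} through the growth and merging of balls. Serfaty and Tice \cite{ST} discovered that the energy in excess of such a bound controls the derivative in the Marcinkiewicz space \(L^{2,\infty}\). For an arbitrary target \(\Nman\), both facts are contained in the main estimate of Monteil, Rodiac and Van Schaftingen \cite[Theorem 5.1]{MRVS}, in which the \emph{singular energy} \(\Esing\) of the boundary datum replaces the degree. That theorem underlies the coercivity of their renormalised energies and their analysis of Ginzburg--Landau relaxations \cite{MRVSGL}. The method has since been adapted to \(p\)-harmonic maps \cite{VSVV} and to convex subquadratic integrands \cite{IVV}.

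In \cite{ST} and \cite{MRVS}, the weak estimate is obtained by comparison. One records the whole history of the growing balls, builds on the swept annuli a model for the derivative, and shows that the derivative is close to this model in \(L^2\). It then remains to estimate the model in \(L^{2,\infty}\), which is delicate because singularities can cancel each other. In \cite{MRVS} this takes a covering by balls selected at different times, two lower bounds on different time intervals, and a splitting of the level set into three parts.

\medskip

The purpose of this paper is to prove \cite[Theorem 5.1]{MRVS} in full without these steps. We show directly that for every \(s>0\) (Theorem~\ref{thm_main})
\begin{equation}\label{eq_intro}
 \int_{\Omega\setminus K}\Bigl(\frac{\abs{Du}^2}{2}-\frac{s^2}{8}\mathbf{1}_{\{\abs{Du}\ge s\}}\Bigr)
 \ge \Esing(\tr_{\partial\Omega}u)\Bigl(\log\frac{\dist(K,\partial\Omega)}{\Hcont(K)}-\frac12\Bigr),
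\end{equation}
where \(\Hcont\) is the Hausdorff content. Since \(\frac12<\log 2\), this single inequality contains both of their estimates.

The level set has thus been moved into the integrand. This weakens the usual lower bound on a circle only when the singular energy of the circle exceeds \(s^2/4\) times the enclosed area. The loss is exactly compensated by the decrease of the surplus of singular energy over area. That surplus also decreases under merging, because singular energy is subadditive and area is superadditive. We obtain a quantity \eqref{eq_Q} which depends only on the current family of disks and never increases, and \eqref{eq_intro} follows by induction on the number of disks.

The two operations on disks are those of \cite{Sandier,Jerrard}; see \cite[Chapter 4]{SS}, where monotone functions of balls are also followed along the growth. The completion of a square on circles comes from \cite{ST,MRVS}. What is new, as far as we know, is the integrand in \eqref{eq_intro} together with the quantity \eqref{eq_Q}. From \cite{MRVS} we take definitions only; the elementary properties of \(\Esing\) that we need are proved in \S\ref{sec_singular}.

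The only other theorem of \cite{MRVS}, Theorem 10.1, computes the renormalised energy of boundary data that run monotonically along a minimising geodesic. We end with a short proof of it (Theorem~\ref{thm_explicit}), which does not use \S\ref{sec_lower}.

\section{Singular energy of boundary data}\label{sec_singular}

Disks are open, and homotopies are free homotopies in \(\VMO\). We use two classical facts about a bounded Lipschitz domain \(G\subset\Rset^2\).
\begin{enumerate}[(a)]
\item Every map in \(W^{1,2}(G,\Nman)\) is a strong limit of maps in \(\mathcal{C}^\infty(\bar G,\Nman)\) \cite[\S4]{SU}. (One reflects across the boundary, mollifies and projects on \(\Nman\).)
\item The space \(W^{1/2,2}(\partial G)\) embeds continuously in \(\VMO(\partial G)\), homotopy classes are open in \(\VMO(\partial G,\Nman)\), and on continuous maps they are the usual homotopy classes \cite{BN}.
\end{enumerate}
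By continuity of the trace, it follows that
\begin{equation}\label{eq_continuous}
 \text{if \(u\in W^{1,2}(G,\Nman)\), then \(\tr_{\partial G}u\) is homotopic to \(v\vert_{\partial G}\) for some \(v\in\mathcal{C}(\bar G,\Nman)\).}
\end{equation}

For \(\gamma\in\VMO(\Sset^1,\Nman)\), let \(\lambda(\gamma)\) be the infimum of the lengths of the \(\mathcal{C}^1\) loops homotopic to \(\gamma\). The following notions are those of \cite[\S2]{MRVS}.

\begin{definition}
Let \(A\) be a bounded Lipschitz domain and \(g\in\VMO(\partial A,\Nman)\). Loops \(\gamma_1,\dotsc,\gamma_k\) form a \emph{topological resolution} of \(g\) if there are disks \(B_\rho(a_1),\dotsc,B_\rho(a_k)\) with disjoint closures in \(A\) and a continuous map \(v:\bar A\setminus\bigcup_iB_\rho(a_i)\to\Nman\) such that \(v\vert_{\partial A}\) is homotopic to \(g\) and each \(v(a_i+\rho\,\cdot)\vert_{\Sset^1}\) is homotopic to \(\gamma_i\). The \emph{singular energy} \(\Esing(g)\) is the infimum of \(\sum_i\lambda(\gamma_i)^2/(4\pi)\) over these resolutions.
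\end{definition}

The disks may as well have different radii, since \(v\) can be extended radially towards their centres.

\begin{lemma}\label{lem_singular}
The singular energy has the following properties.
\begin{enumerate}[\rm(i)]
\item\label{it_annulus} The traces of an \(\Nman\)-valued \(W^{1,2}\) map on the two boundary circles of a round annulus are homotopic after rescaling, and thus have the same singular energy.
\item\label{it_subadditive} If the disks \(B_1,\dotsc,B_n\) have disjoint closures in a bounded Lipschitz domain \(A\) and if \(u\in W^{1,2}(A\setminus\bigcup_i\bar B_i,\Nman)\), then \(\Esing(\tr_{\partial A}u)\le\sum_i\Esing(\tr_{\partial B_i}u)\).
\item\label{it_length} If \(B\) is a disk and \(\gamma\in W^{1,2}(\partial B,\Nman)\), then \(\sqrt{4\pi\Esing(\gamma)}\le\lambda(\gamma)\le\int_{\partial B}\abs{\gamma'}\).
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_continuous}, we can assume in \eqref{it_annulus} and \eqref{it_subadditive} that the map is continuous up to the boundary. Then \eqref{it_annulus} is clear. For \eqref{it_subadditive}, take a resolution of each \(u\vert_{\partial B_i}\), realised by a continuous map \(v_i\). After inserting a homotopy in a collar of \(\partial B_i\), we have \(v_i=u\) on \(\partial B_i\). Gluing the maps \(v_i\) to \(u\) shows that these resolutions form together a resolution of \(u\vert_{\partial A}\). Finally, \eqref{it_length} holds because \(\gamma\) is a resolution of itself and is a limit in \(W^{1,2}\), hence uniformly, of smooth loops in \(\Nman\).
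\end{proof}

\section{Lower bounds}\label{sec_lower}

\subsection{Lower bound outside a compact set}

The \emph{Hausdorff content} \(\Hcont(K)\) of a compact set \(K\subset\Rset^2\) is the infimum of the sum of the diameters over all finite coverings of \(K\) by closed disks.

\begin{theorem}\label{thm_main}
Let \(\Omega\subset\Rset^2\) be a bounded Lipschitz domain, let \(K\subset\Omega\) be compact with \(\Hcont(K)>0\), and let \(u\in W^{1,2}(\Omega\setminus K,\Nman)\). Then \eqref{eq_intro} holds for every \(s>0\). In particular,
\begin{equation}\label{eq_first}
 \int_{\Omega\setminus K}\frac{\abs{Du}^2}{2}\ge\Esing(\tr_{\partial\Omega}u)\log\frac{\dist(K,\partial\Omega)}{2\,\Hcont(K)}
\end{equation}
and
\begin{multline}\label{eq_second}
 \sup_{s>0}s^2\Leb\bigl(\{x\in\Omega\setminus K:\abs{Du(x)}\ge s\}\bigr)\\
 \le 8\biggl(\int_{\Omega\setminus K}\frac{\abs{Du}^2}{2}-\Esing(\tr_{\partial\Omega}u)\log\frac{\dist(K,\partial\Omega)}{2\,\Hcont(K)}\biggr).
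\end{multline}
\end{theorem}

The estimates \eqref{eq_first} and \eqref{eq_second} are the two assertions of \cite[Theorem 5.1]{MRVS}, where the constant is \(10+4/\log2\) instead of \(8\). For \(\Nman=\Sset^1\), the bound \eqref{eq_first} is Sandier's \cite[Theorem 1]{Sandier}.

\subsection{A monotone quantity}

We fix \(u\) and \(s\), and we set
\[
 E\defeq\Esing(\tr_{\partial\Omega}u),\qquad
 R\defeq\frac{\dist(K,\partial\Omega)}{2},\qquad
 \tau\defeq\frac s2,\qquad
 f\defeq\frac{\abs{Du}^2-\tau^2\mathbf{1}_{\{\abs{Du}\ge2\tau\}}}{2}.
\]
The function \(f\) is the integrand of \eqref{eq_intro}, and \(f\ge0\).

For a finite family \(\Bfam\) of disks, let \(r(\Bfam)\) be the sum of the radii. We call \(\Bfam\) \emph{admissible} if its disks are disjoint, they cover \(K\), each of them meets \(K\), and \(r(\Bfam)\le R\). We call it \emph{separated} if the closures of its disks are disjoint. Each disk \(B\) of an admissible family satisfies \(\bar B\subset\Omega\) and \(\partial B\cap K=\emptyset\), so that
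\[
 \mu(B)\defeq\Esing(\tr_{\partial B}u)
\]
is defined. Shrinking the disks slightly separates them and keeps \(K\) covered, and it leaves \(\mu\) unchanged by Lemma~\ref{lem_singular}\,\eqref{it_annulus}. Hence Lemma~\ref{lem_singular}\,\eqref{it_subadditive} gives
\begin{equation}\label{eq_sub}
 E\le\sum_{B\in\Bfam}\mu(B)
 \qquad\text{and}\qquad
 \mu(A)\le\sum_{B\in\Bfam,\;B\subset A}\mu(B),
\end{equation}
the latter for every disk \(A\) of another admissible family such that \(K\cap A\) is covered by the disks of \(\Bfam\) contained in \(A\).

To an admissible family we associate its \emph{surplus}
\[
 \psi(\Bfam)\defeq\sum_{B\in\Bfam}\bigl(\mu(B)-\tau^2\Leb(B)\bigr)_+
\]
and the quantity
\begin{equation}\label{eq_Q}
 Q(\Bfam)\defeq\int_{\Omega\setminus\bigcup\Bfam}f+E\log r(\Bfam)+\frac12\min\{E,\psi(\Bfam)\}.
\end{equation}
The next two lemmas show that neither merging nor dilation increases \(Q\).

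\begin{lemma}\label{lem_merge}
Let \(\Bfam\) be a finite family of disks that cover \(K\) and all meet \(K\), with \(r(\Bfam)\le R\). There is a separated admissible family \(\Bfam'\) with \(r(\Bfam')=r(\Bfam)\), which has fewer disks than \(\Bfam\) unless \(\Bfam\) is separated. If \(\Bfam\) is admissible, then \(Q(\Bfam')\le Q(\Bfam)\).
\end{lemma}

\begin{proof}
If the closures of \(B_{r_1}(a_1)\) and \(B_{r_2}(a_2)\) meet, both disks lie in the disk of radius \(r_1+r_2\) centred at \((r_1a_1+r_2a_2)/(r_1+r_2)\). We replace them by that disk, and we repeat until the family is separated. Each disk of \(\Bfam\) lies in exactly one disk of the resulting family \(\Bfam'\).

Let \(\Bfam\) be admissible. For \(A\in\Bfam'\) we have \(\mu(A)\le\sum_{B\subset A}\mu(B)\) by \eqref{eq_sub}, and \(\Leb(A)\ge\sum_{B\subset A}\Leb(B)\) by disjointness. Thus \(\psi(\Bfam')\le\psi(\Bfam)\). The integral in \eqref{eq_Q} does not increase either, since \(f\ge0\).
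\end{proof}

For a disk \(B\), let \(B^t\) be the concentric disk whose radius is \(e^t\) times as large, and let \(\Bfam^t\defeq\{B^t:B\in\Bfam\}\).

\begin{lemma}\label{lem_dilate}
If \(T\ge0\) and if \(\Bfam^t\) is admissible for every \(t\in[0,T]\), then \(Q(\Bfam^T)\le Q(\Bfam)\).
\end{lemma}

\begin{proof}
The annuli swept by the disks avoid \(K\), so \(\mu(B^t)=\mu(B)\) by Lemma~\ref{lem_singular}\,\eqref{it_annulus}. For every number \(U\ge0\) we have
\begin{equation}\label{eq_pointwise}
 f\ge U\abs{Du}-\frac{U^2}{2}-\frac{\tau^2}{2}\mathbf{1}_{\{U>\tau\}},
\end{equation}
because \((\abs{Du}-U)^2\ge\tau^2\) when \(\abs{Du}\ge2\tau\) and \(U\le\tau\). Let \(\rho\) be the radius of \(B^t\). By Lemma~\ref{lem_singular}\,\eqref{it_length}, \(\int_{\partial B^t}\abs{Du}\ge\sqrt{4\pi\mu(B)}\) for almost every \(t\). Integrating \eqref{eq_pointwise} over \(\partial B^t\) with \(U=\sqrt{\mu(B)/(\pi\rho^2)}\), we get
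\[
 \rho\int_{\partial B^t}f\ge2\mu(B)-\mu(B)-\tau^2\Leb(B^t)\,\mathbf{1}_{\{\mu(B)>\tau^2\Leb(B^t)\}}.
\]
Let \(\alpha(t)\) be the sum of \(\tau^2\Leb(B^t)\) over the disks \(B\in\Bfam\) with \(\mu(B)>\tau^2\Leb(B^t)\). Summing over \(B\) and using \eqref{eq_sub}, we have for almost every \(t\)
\begin{equation}\label{eq_rate}
 -\frac{d}{dt}\int_{\Omega\setminus\bigcup\Bfam^t}f\ge\sum_{B\in\Bfam}\mu(B)-\alpha(t)\ge\max\bigl\{E-\alpha(t),\,\psi(\Bfam^t)\bigr\}.
\end{equation}
On the other hand,
\[
 \frac{d}{dt}\log r(\Bfam^t)=1\qquad\text{and}\qquad\frac{d}{dt}\psi(\Bfam^t)=-2\alpha(t).
\]
The function \(t\mapsto Q(\Bfam^t)\) is absolutely continuous. By \eqref{eq_rate}, its derivative is almost everywhere at most \(-(E-\alpha(t))+E-\alpha(t)=0\) where \(\psi(\Bfam^t)<E\), and at most \(-\psi(\Bfam^t)+E\le0\) where \(\psi(\Bfam^t)\ge E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
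We show by induction on the number of disks that every admissible family satisfies
\begin{equation}\label{eq_claim}
 Q(\Bfam)\ge E\log R.
\end{equation}
If \(\Bfam\) is not separated, it has at least two disks, and \eqref{eq_claim} follows from Lemma~\ref{lem_merge} and the induction hypothesis. If \(\Bfam\) is separated, let \(T\ge0\) be the first time at which \(r(\Bfam^T)=R\) or \(\Bfam^T\) is not separated. By Lemma~\ref{lem_dilate}, it suffices to prove \eqref{eq_claim} for \(\Bfam^T\). In the first case it is immediate from \eqref{eq_Q}, and the second case has just been treated.

If \(\Hcont(K)\ge2R\), then \eqref{eq_intro} holds because \(f\ge0\). Otherwise, let \(\Hcont(K)/2<r<R\). We can cover \(K\) by finitely many disks that meet \(K\) and whose radii add up to at most \(r\). By Lemma~\ref{lem_merge}, there is an admissible family \(\Bfam\) with \(r(\Bfam)\le r\), and so
\[
 E\log R\le Q(\Bfam)\le\int_{\Omega\setminus K}f+E\log r+\frac E2.
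\]
Letting \(r\to\Hcont(K)/2\) gives \eqref{eq_intro}. Since \(\frac12<\log2\), the estimate \eqref{eq_second} follows, and it implies \eqref{eq_first}.
\end{proof}

\begin{remark}
The truncation of \(\psi\) at \(E\) is what handles cancelling singularities. They can make the initial surplus arbitrarily large, but by \eqref{eq_rate} no compensation is needed as long as \(\psi\ge E\). Note also that \(\psi(\Bfam)=0\) for a given family once \(s\) is large. Hence \eqref{eq_claim} yields \eqref{eq_first} even without the factor \(2\) in the logarithm.
\end{remark}

\section{Renormalised energy of monotone boundary data}

A \emph{minimising geodesic} is a loop \(\gamma:\Sset^1\to\Nman\) with constant speed and length \(\lambda(\gamma)\). If such a loop is a topological resolution of \(g\in W^{1/2,2}(\partial\Omega,\Nman)\), the \emph{geometrical renormalised energy} at \(a\in\Omega\) is \cite[\S2.3]{MRVS}
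\begin{equation}\label{eq_geom}
 \Egeom_{g,\gamma}(a)\defeq\lim_{\rho\to0}\biggl(\inf_w\int_{\Omega\setminus\bar B_\rho(a)}\frac{\abs{Dw}^2}{2}-\frac{\lambda(\gamma)^2}{4\pi}\log\frac1\rho\biggr),
\end{equation}
where \(w\in W^{1,2}(\Omega\setminus\bar B_\rho(a),\Nman)\), \(\tr_{\partial\Omega}w=g\) and \(\tr_{\Sset^1}w(a+\rho\,\cdot)=\gamma\).

\begin{theorem}\label{thm_explicit}
Let \(\Omega\) be simply connected, and let \(g\in(BV\cap W^{1/2,2})(\partial\Omega,\Sset^1)\) be length minimising, that is, of total variation \(2\pi\abs{\deg g}\). Let \(\sigma:\Sset^1\to\Nman\), \(\gamma_1:\Sset^1\to\Sset^1\) and \(\sigma\circ\gamma_1\) be minimising geodesics, with \(\deg\gamma_1=\deg g\). Then for every \(a\in\Omega\),
\[
 \Egeom_{\sigma\circ g,\sigma\circ\gamma_1}(a)=\Bigl(\frac{\lambda(\sigma)}{2\pi}\Bigr)^2\Egeom_{g,\gamma_1}(a).
\]
\end{theorem}

This is \cite[Theorem 10.1]{MRVS}. The conditions on \(\sigma\circ\gamma_1\) and on \(\deg\gamma_1\) are implicit there, being those under which the two sides are defined. The original proof analyses the topology of the level sets of a conjugate potential. We use instead a conformal map that sends these level sets into concentric circles.

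\begin{proposition}\label{prop_explicit}
Let \(\Omega\) be simply connected, let \(a\in\Omega\), and let \(h\in(\mathcal{C}\cap W^{1/2,2})(\partial\Omega,\Sset^1)\) have degree \(1\) and a non-decreasing phase. There is a number \(W\) such that for every target \(\Nman\) and every minimising geodesic \(\beta:\Sset^1\to\Nman\),
\[
 \Egeom_{\beta\circ h,\beta}(a)=cW,\qquad\text{where } c\defeq\Bigl(\frac{\lambda(\beta)}{2\pi}\Bigr)^2.
\]
\end{proposition}

\begin{proof}
We take \(a=0\) and identify \(\Rset^2\) with \(\Cset\). We write \(h(x)=e^{i\theta(x)}x/\abs{x}\) with \(\theta\in(\mathcal{C}\cap W^{1/2,2})(\partial\Omega,\Rset)\), and we extend \(\theta\) to a harmonic function in \(\mathcal{C}(\bar\Omega)\cap W^{1,2}(\Omega)\). Then \(v(x)\defeq e^{i\theta(x)}x/\abs{x}\) is the canonical harmonic map of \cite{BBH}. Since \(\abs{Dv}^2-\abs{x}^{-2}\) is integrable, we can define
\[
 W\defeq\lim_{\delta\to0}\biggl(\int_{\Omega\setminus B_\delta}\frac{\abs{Dv}^2}{2}-\pi\log\frac1\delta\biggr).
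\]
Let \(u\defeq\beta\circ v\), so that \(\abs{Du}^2=c\abs{Dv}^2\). If \(w\) is a competitor in \eqref{eq_geom}, extended to \(B_\rho\) by \(\beta(x/\abs{x})\), then \(\abs{Dw}^2-\abs{Du}^2\) is integrable and
\[
 \int_{\Omega\setminus B_\rho}\frac{\abs{Dw}^2}{2}-\frac{\lambda(\beta)^2}{4\pi}\log\frac1\rho=cW+\frac{I(w)}{2},
 \qquad I(w)\defeq\int_\Omega\bigl(\abs{Dw}^2-\abs{Du}^2\bigr).
\]
It remains to show that \(\inf_wI(w)\to0\) as \(\rho\to0\).

\medskip
\noindent\emph{Step 1. A conformal map.}
Let \(k\) be holomorphic in \(\Omega\) with \(\operatorname{Im}k=\theta\), and let \(F(x)\defeq xe^{k(x)}\), so that \(v=F/\abs{F}\). We claim that \(F\) is injective. A Riemann map \(\varphi:B_1\to\Omega\) with \(\varphi(0)=0\) extends to a homeomorphism of the closures \cite[Theorem 2.6]{Pommerenke}. Hence \(G\defeq F\circ\varphi\) has the form \(G(z)=ze^{\ell(z)}\), with \(\ell\) holomorphic and \(\operatorname{Im}\ell\) continuous on \(\bar B_1\). The function \(t\mapsto t+\operatorname{Im}\ell(e^{it})\) is a phase of \(h(\varphi(e^{it}))\), so its derivative is a nonnegative measure of mass \(2\pi\). The Poisson integral of this measure is \(1+\partial_t\operatorname{Im}\ell(re^{it})=\operatorname{Re}(zG'(z)/G(z))\), which is therefore positive. A holomorphic function on \(B_1\) with \(G(0)=0\), \(G'(0)\ne0\) and \(\operatorname{Re}(zG'/G)>0\) is injective, by the classical criterion for starlike functions \cite[Theorem 2.10]{Duren}.

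\medskip
\noindent\emph{Step 2. Lower bound.}
Let \(\tilde u(y)\defeq\beta(y/\abs{y})\), so that \(u=\tilde u\circ F\). We set \(\tilde w\defeq w\circ F^{-1}\) in \(F(\Omega)\) and \(\tilde w\defeq\tilde u\) elsewhere. The function \(w-u\) has zero trace on \(\partial\Omega\). After a cut-off near \(0\), it is thus a limit in \(W^{1,2}\) of test functions vanishing on a fixed neighbourhood of \(0\). Composition with \(F^{-1}\) preserves compactness of the supports and the Dirichlet integral, and so \(\tilde w\in W^{1,2}_{\mathrm{loc}}(\Cset\setminus\{0\},\Nman)\).

On small circles centred at \(0\) the map \(\tilde w\) is homotopic to \(\beta\), and by Lemma~\ref{lem_singular}\,\eqref{it_annulus} the same holds on all of them. By Lemma~\ref{lem_singular}\,\eqref{it_length} and the Cauchy--Schwarz inequality, for almost every \(r>0\),
\[
 \int_{\partial B_r}\abs{D\tilde w}^2\ge\frac{\lambda(\beta)^2}{2\pi r}=\int_{\partial B_r}\abs{D\tilde u}^2.
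\]
Since \(D\tilde w=D\tilde u\) almost everywhere outside \(F(\Omega)\), integration over \(r>\delta\) and the change of variable \(y=F(x)\) give
\[
 \int_{\Omega\setminus F^{-1}(B_\delta)}\bigl(\abs{Dw}^2-\abs{Du}^2\bigr)\ge0.
\]
Letting \(\delta\to0\), we obtain \(I(w)\ge0\).

\medskip
\noindent\emph{Step 3. Upper bound.}
For small \(\rho\), let \(\chi\) be equal to \(1\) on \(B_\rho\), to \(0\) outside \(B_{\sqrt\rho}\), and affine in \(\log\abs{x}\) in between. The function \(\zeta\defeq\chi\theta\) satisfies \(\lVert\nabla\zeta\rVert_{L^2}\to0\) as \(\rho\to0\). The map \(w\defeq\beta(e^{-i\zeta}v)\) is a competitor, and
\[
 I(w)=c\int_{B_{\sqrt\rho}}\Bigl(\abs{\nabla\zeta}^2-2\nabla\zeta\cdot\nabla\theta-2\nabla\zeta\cdot\frac{x^\perp}{\abs{x}^2}\Bigr).
\]
The last term has zero integral on every circle centred at \(0\), and thus \(I(w)\to0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_explicit}]
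A function in \(BV\cap W^{1/2,2}\) has no jump, so \(g\) is continuous. Being length minimising, it has a monotone phase. Let \(m\defeq\deg g\). If \(m=0\), then \(g\) and \(\gamma_1\) are constant, and the cut-off \(\chi\) of Step~3, composed with a path joining the two constants, shows that both energies vanish. Otherwise \(\gamma_1(z)=\xi z^m\) for some \(\xi\in\Sset^1\), and \(g=\gamma_1\circ h\) with \(h\) as in Proposition~\ref{prop_explicit}. Applying that proposition to \(\beta=\gamma_1\) and to \(\beta=\sigma\circ\gamma_1\), whose lengths are \(2\pi\abs{m}\) and \(\abs{m}\lambda(\sigma)\), we get
\[
 \Egeom_{g,\gamma_1}(a)=m^2W
 \qquad\text{and}\qquad
 \Egeom_{\sigma\circ g,\sigma\circ\gamma_1}(a)=\Bigl(\frac{\lambda(\sigma)}{2\pi}\Bigr)^2m^2W.\qedhere
\]
\end{proof}

\end{document}
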